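# A short proof that cores of random graphs pack Hamilton cycles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix $k\ge4$, and put $b=k-1$ and $r=\lfloor (k-2)/2\rfloor$. A *packing* in an $n$-vertex graph consists of disjoint edge sets $F_0,F_1,\dots,F_r$ such that:

- each of $F_1,\dots,F_r$ is a linear forest or a Hamilton cycle;
- $F_0$ has maximum degree at most $1$ if $k$ is even, and at most $2$ if $k$ is odd.

Its *deficit* is $bn/2-\sum_i|F_i|$. It is *complete* if $F_1,\dots,F_r$ are Hamilton cycles and, for odd $k$, $F_0$ is a 2-factor.

Let $G^{\ge k}_{n,m}$ be a uniformly random graph on $[n]$ with $m$ edges and minimum degree at least $k$. Let $(G_t)$ be the random graph process on $[n]$. The *core* of a graph is its largest subgraph of minimum degree at least $k$.

**Theorem 1.** *Fix $\zeta>0$ and $k/2<c_1\le c_2$. Uniformly for $c_1n\le m\le c_2n$, with probability $1-O(n^{-2})$ the graph $G^{\ge k}_{n,m}$ has a complete packing with $|F_0|\ge(\frac12-\zeta)n$.*

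**Theorem 2.** *Fix $\zeta>0$. With high probability (w.h.p.), for every $t$ such that the core of $G_t$ has $n_t>0$ vertices, the core has a complete packing with $|F_0|\ge(\frac12-\zeta)n_t$.*

Letting $\zeta\to0$ slowly gives the two main theorems of Anastos [2], including the error probability $o(n^{-1})$ in the first. For odd $k$ there are $(k-3)/2$ Hamilton cycles and a 2-factor. For even $k$ there are $(k-2)/2$ Hamilton cycles and a matching missing $o(n)$ vertices. In both cases these are edge-disjoint.

### Previous work

Bollobás, Cooper, Fenner and Frieze [5] showed that, for a sufficiently large constant $m/n$, w.h.p. $G^{\ge k}_{n,m}$ packs $\lfloor (k-1)/2\rfloor$ Hamilton cycles and, for even $k$, a perfect matching. They conjectured the same for all cores. Krivelevich, Lubetzky and Sudakov [12] proved that the core is Hamiltonian from its birth for $k\ge15$, and packs $\lfloor (k-3)/2\rfloor$ Hamilton cycles for large $k$. Anastos's theorems are the best results I know of; see [7] for a recent account.

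The proof in [2], the only one I know, starts from an almost spanning $b$-regular subgraph supplied by a separate paper [3]. That paper analyses the evolution of a greedy algorithm, and relies on the further analysis in [4] for its last phase. The proof of Theorem 2 in [2] is a sketch.

### What is new

The contribution is a simpler, self-contained proof that uses no result of [2, 3, 4].

1. **No algorithm is analysed.** We define a near-perfect fractional $b$-factor by a local rule built from one symmetric matrix. The matrix exists, for all $k$ and all edge densities, because $\theta^{b-1}e^{-\lambda\theta}$ is log-concave.
2. **One growth inequality controls the rotations**, at both ends of a path at once.
3. **The process is handled by induction on time**, reusing the completion lemma from Theorem 1.

Passing from a tree recursion to a fractional matching is Aldous's method [1]. Log-concavity appears for ordinary matchings in [6], and Salez [15] gives a general formula for $b$-matching numbers; neither result is used. The monotone matrix argument is due to Gutmann, Kemperman, Reeds and Shepp [9]. Rotations are Pósa's [14], and edge counts on their endpoints and pivots appear in [8, 2]. From [2, 3] we keep the plan of reserving random edges and limiting the number of rotations.

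Besides textbook tools, we use only three standard facts about the configuration model, stated in Section 4. Logarithms are natural.

## 2. A fractional factor on a tree

Let $\mathrm{Po}_{\ge j}(\lambda)$ be the Poisson law conditioned to be at least $j$. Fix $\lambda>0$, and let $\varepsilon$ be the reciprocal of a large integer. In Sections 2 and 4, $C$ and $a$ denote positive constants that depend only on $k$ and $\lambda$, and never on $\varepsilon$.

Let $\mathcal T$ be the Galton–Watson tree in which the root $o$ has $D\sim\mathrm{Po}_{\ge k}(\lambda)$ children and every other vertex has $\mathrm{Po}_{\ge b}(\lambda)$ children. Colour each edge red independently with probability $\varepsilon$. We will weight the non-red edges so that the total weight at the root is within $O(\varepsilon^2)$ of $b$ on average.

Here is the idea. A vertex gives its edges independent uniform labels and selects the $b$ smallest. Thus an edge is selected when its label is below its *threshold*, the $b$-th smallest of the other labels. We draw the label at one end of an edge using the threshold at the other end, so that the selection probability is symmetric in the two thresholds.

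Let $\Theta$ be the $b$-th smallest of $\mathrm{Po}_{\ge b}(\lambda)$ independent uniform points of $[0,1]$. This is the $b$-th point of a Poisson process of rate $\lambda$, conditioned to lie in $[0,1]$. Its density is therefore $\rho(\theta)\propto\theta^{b-1}e^{-\lambda\theta}$. In particular,
$$\mathbb P(\Theta\le z)\le Cz^2,\qquad \mathbb P(\Theta\ge1-z)\le Cz. \tag{1}$$
Put $h(x)=\mathbb P(\Theta>x)$, a decreasing bijection of $[0,1]$, with inverse $h^{-1}$.

**Lemma 3.** *The function $\Delta(x)=\int_0^x(h-h^{-1})$ is positive on $(0,1)$.*

*Proof.* We use the classical negative Schwarzian derivative argument. Let $\phi=\log\rho$, so that $\phi''<0$. Let $g=h\circ h$ and $\psi=\log g'=\phi+\phi\circ h$. Since $h'=-\rho$,
$$\psi'=\phi'-\rho\,\phi'(h),\qquad \psi''=\phi''+\rho^2\phi''(h)-\phi'\rho\,\phi'(h).$$
Where $\psi'=0$, the last term is $-(\phi')^2$, so $\psi''<0$. Every critical point of $\psi$ is thus a strict local maximum, and there is at most one.

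By Rolle's theorem, $g'=1$ at most twice in $(0,1)$, so $g$ has at most three fixed points. Two of them are $0$ and $1$. The zeros of $\Delta'$ are the fixed points of $g$, so $\Delta$ has at most one critical point in $(0,1)$. As $\Delta(0)=\Delta(1)=0$, it has no zero there.

Finally, (1) gives $h(x)\ge1-Cx^2$ and $h^{-1}(x)\le1-x/C$. Hence $\Delta(x)>0$ for small $x>0$. ∎

Round $[0,1]$ down to the finite set $\Lambda=\{0,\varepsilon^2,2\varepsilon^2,\dots,1-2\varepsilon\}$. A rounded uniform variable $U$ is characterised by $\mathbb P(U<i)=i$ for all $i\in\Lambda$. Two independent copies agree with probability at most $5\varepsilon^2$.

Let $Y$ be $\Theta$ rounded down, let $\pi$ be its law, and put $p=1-\varepsilon$. Then $\Theta-2\varepsilon\le Y\le\min(\Theta,1-2\varepsilon)$.

**Lemma 4.** *For small $\varepsilon$ there is a symmetric function $K:\Lambda^2\to[0,1]$, nondecreasing in each variable, such that*
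$$p\sum_jK(i,j)\pi_j=i\qquad(i\in\Lambda). \tag{2}$$

*Proof.* We first prove a Gale–Ryser type inequality: for every event $A$ of probability $x$,
$$\mathbb E[Y1_A]\le\mathbb E\min(Y,px). \tag{3}$$
By (1), $1-\Theta\ge x/(2C)$ on at least half of $A$, and $\Theta\ge\sqrt{x/(2C)}$ on at least half of $A$. So
$$\mathbb E[(1-\Theta)1_A]\ge ax^2,\qquad \mathbb E[\Theta1_A]\ge ax^{3/2}.$$
Choose $x_0>0$ small, and then $\varepsilon$ small.

- Suppose $x_0\le x\le1-x_0$. The left side of (3) is at most $\int_0^xh^{-1}$, and the right side is at least $\int_0^xh-2\varepsilon$. So Lemma 3 gives (3).
- Suppose $x<x_0$. The left side is at most $x(1-\max(2\varepsilon,ax))\le x(1-\frac32\varepsilon-\frac a4x)$. The right side is at least $px\,\mathbb P(Y\ge x)\ge x(1-\varepsilon-C(x+\varepsilon^2)^2)$, which suffices.
- Suppose $z=1-x<x_0$. Rewrite (3) as $\mathbb E(Y-px)^+\le\mathbb E[Y1_{A^c}]$, and note that $px\ge1-\varepsilon-z$. If $z\le\varepsilon$, the left side is zero. Otherwise it is at most $4Cz^2$, while the right side is at least $az^{3/2}-2z^2$.

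Now seek numbers $0\le f_{ij}\le p\pi_i\pi_j$ with row sums $i\pi_i$ and column sums $j\pi_j$. By the max-flow min-cut theorem they exist provided that
$$\sum_{i\in I}i\pi_i\le\sum_j\pi_j\min(j,p\,\pi(I))\qquad\text{for all }I\subseteq\Lambda.$$
This is (3) for $A=\{Y\in I\}$. Put $K(i,j)=f_{ij}/(p\pi_i\pi_j)$, and choose the solution minimising $\sum\pi_i\pi_jK(i,j)^2$. The minimiser is unique, hence symmetric.

Suppose that $i<i'$ but $K(i,j)>K(i',j)$. By (2), some $j'$ has $K(i,j')<K(i',j')$. Decrease $f_{ij}$ and $f_{i'j'}$ by a small amount, and increase $f_{i'j}$ and $f_{ij'}$ by the same amount. This preserves the constraints and lowers the sum of squares, a contradiction. ∎

Put $\chi_e=0$ if the edge $e$ is red, and $\chi_e=1$ otherwise. For a law $\mu$ on $\Lambda$, a *$(\mu,e)$-label* is a $\Lambda$-valued random variable $U$ with
$$\mathbb P(U<i)=\chi_e\sum_jK(i,j)\mu(j)\qquad(i\in\Lambda).$$
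This defines a law, because the right side is nondecreasing, at most $1$, and zero at $i=0$.

For adjacent vertices $u,v$ of $\mathcal T$, set $\mu^0_{u\to v}=\pi$. Let $\mu^{\ell+1}_{u\to v}$ be the law of the $b$-th smallest of independent $(\mu^\ell_{w\to u},wu)$-labels, one for each neighbour $w\ne v$ of $u$. Define
$$x^\ell_{uv}=\chi_{uv}\sum_{i,j}K(i,j)\,\mu^\ell_{u\to v}(i)\,\mu^\ell_{v\to u}(j)\in[0,1]. \tag{4}$$
This is symmetric in $u$ and $v$, and depends only on the coloured tree within distance $\ell$ of $\{u,v\}$. For any edge weights $x$, write $x(v)=\sum_{e\ni v}x_e$.

**Lemma 5.** *For some $\ell=\ell(\varepsilon)$ we have $\mathbb E|x^\ell(o)-b|\le C\varepsilon^2$.*

*Proof.* For a vertex $u$ with parent $v$, write $\mu_u^\ell=\mu^\ell_{u\to v}$. We claim that $(\mu_u^\ell)_{\ell\ge0}$ is a martingale as the generations below $u$ are revealed.

After averaging over the colours, the labels defining $\mu^1_u$ are independent rounded uniforms, by (2). Rounding commutes with taking the $b$-th smallest, so $\mathbb E\mu_u^1=\pi=\mu_u^0$.

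For $\ell\ge1$, the law $\mu_u^{\ell+1}$ is affine in each of the laws $\mu^\ell_w$ of the children $w$ of $u$. Given the first $\ell$ generations below $u$, these are independent, and by induction their means are $\mu_w^{\ell-1}$. So $\mu_u^{\ell+1}$ has conditional mean $\mu_u^\ell$, proving the claim.

By bounded martingale convergence, $\mu^\ell_w\to\mu_w$ almost surely, with $\mathbb E\mu_w=\pi$. Given $\mathcal T$, draw independent $(\mu_w,ow)$-labels $U_w$ for the children $w$ of $o$. Let $\Theta_w$ be the $b$-th smallest of the labels of the other children. Then $\mu^\ell_{o\to w}$ tends to the conditional law of $\Theta_w$, so
$$x^\ell_{ow}\longrightarrow\mathbb P(U_w<\Theta_w\mid\mathcal T).$$

At most $b$ children satisfy $U_w<\Theta_w$, and exactly $b$ do if the labels are distinct. Given only $D$, the labels are independent rounded uniforms, again by (2). Since $|x^\ell(o)-b|\le D$, dominated convergence gives
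$$\lim_{\ell\to\infty}\mathbb E|x^\ell(o)-b|\le b\,\mathbb P(\text{two labels agree})\le5b\,\varepsilon^2\,\mathbb E\binom D2. \qquad∎$$

## 3. Rounding and completing

All graphs in this section have $n$ vertices. A *2-matching* is an edge set of maximum degree at most $2$.

**Lemma 6.** *Let $G$ have at most $\gamma$ vertex-disjoint cycles, let $x:E(G)\to[0,1]$, and put $\beta=\gamma+\sum_v|x(v)-b|$. Then $G$ has a packing of deficit $O_k(\beta)$.*

*Proof.* We first show that if $j$ is a positive integer and $y:E(G)\to[0,1]$ satisfies $y(v)\le j$ for all $v$, then some subgraph of maximum degree at most $j$ has at least $\sum_ey_e-\gamma$ edges.

We may take $y$ to be an extreme point of this polytope that maximises $\sum_e y_e$. Let $E^*$ be the set of edges with fractional values, and $V^*$ the set of their endpoints with $y(v)=j$. Extremality gives $|E^*|\le|V^*|$. As $j$ is an integer, each vertex of $V^*$ meets at least two edges of $E^*$. Hence $E^*$ is a union of vertex-disjoint cycles, on which consecutive values sum to $1$. Replacing each cycle by a maximum matching of it loses at most $1/2$ per cycle.

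Now lower $x$ at the vertices with $x(v)>b$, and apply this with $j=b$. We get a subgraph $F$ of maximum degree at most $b$ with $bn/2-O(\beta)$ edges.

If $b$ is odd, apply it again to $F$, with $y\equiv1/b$ and $j=1$. This gives a matching $F_0\subseteq F$ missing $O(\beta)$ vertices. Delete $F_0$ from $F$, and then one edge at each vertex that still has degree $b$.

In either case $F$ now has maximum degree at most $2\lfloor b/2\rfloor$. By Petersen's 2-factor theorem, applied to a regular supergraph, it splits into $\lfloor b/2\rfloor$ 2-matchings. Take $r$ of them and delete one edge from each of their cycles. If $b$ is even, the remaining one is $F_0$. ∎

For $0<\delta\le1$, call a graph *$\delta$-sparse* if every set $X$ of at most $\delta n$ vertices spans $e(X)\le1.01|X|+1$ edges. Subgraphs inherit this property.

**Lemma 7.** *Let $H$ be $\delta$-sparse with minimum degree at least $4$. Let $F\subseteq H$ be a linear forest with $n-s$ edges, and put $L=\lceil62\log(en/s)\rceil$. For at least $\delta^2n^2/100$ pairs $uv$, the graph $H+uv$ contains a linear forest or Hamilton cycle with $n-s+1$ edges, at most $L$ of them outside $F$.*

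*Proof.* Suppose not. Then $H$ itself contains no such improvement, since otherwise every pair would do.

Define a graph $B_\ell$ on $V(H)$ as follows. Join $u$ and $v$ if some $u$–$v$ Hamilton path $P$ of the complete graph contains a set $F'\subseteq E(H)$ with $|F'|=n-s$ and $|F'\setminus F|\le\ell$. If $\ell<L$, then $F'+uv$ is an improvement. So
$$e(B_\ell)<\delta^2n^2/100\qquad(\ell<L). \tag{5}$$
Choosing one end of each of the $s$ paths of $F$, including trivial paths, shows that $e(B_0)\ge\max(1,\binom s2)\ge s^2/4$.

Fix $\ell<L$ and a vertex $u$. Let $S\subseteq S'$ be its neighbourhoods in $B_\ell$ and $B_{\ell+1}$. We claim that
$$|S|\le\delta n/5\quad\Longrightarrow\quad|S'|\ge1.1|S|. \tag{6}$$

For each $v\in S$, take witnesses $P,F'$, and choose three $H$-neighbours $w$ of $v$ with $vw\notin P$. Let $w'$ be the successor of $w$ on $P$, in the direction of $v$. Then $P+vw-ww'$ is a $u$–$w'$ Hamilton path. We must have $ww'\in F'$, since otherwise $F'+vw$ is an improvement inside $H$. Thus $ww'\in H$, and $F'+vw-ww'$ shows that $w'\in S'$. The three vertices $w'$ are distinct and differ from $v$.

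Suppose that (6) fails. Then $S\neq\emptyset$, so $|S'|\ge4$ and hence $|S|\ge4$. Let $X$ consist of $S'$ and all the chosen vertices $w$, so that $|X|\le4.1|S|\le\delta n$. In $H[X]$, the vertices of $S$ have degree at least $3$, and the chosen vertices have degree at least $2$. There are at most $0.1|S|$ other vertices. Hence
$$e(X)\ge|X|+0.4|S|>1.01|X|+1,$$
a contradiction. This proves (6).

Call a vertex *big* if its degree in $B_\ell$ exceeds $\delta n/5$. By (5), fewer than $\delta n/10$ vertices are big. Each big vertex therefore sends at least half of its edges to non-big vertices, so the non-big vertices carry at least a third of the degree sum. By (6),
$$e(B_{\ell+1})\ge\tfrac{31}{30}\,e(B_\ell).$$
Since $\log(31/30)>1/31$, we get $e(B_L)\ge(en/s)^2s^2/4>n^2$, which is absurd. ∎

**Lemma 8.** *Let $H$ be $\delta$-sparse, with minimum degree at least $3$ and no 2-factor. There are at least $\delta^2n^2/100$ pairs $uv$ such that either $uv\in H$, or $H+uv$ has a larger 2-matching than $H$.*

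*Proof.* Call vertices $u,v$, possibly equal, *partners with witness $F$* if $F$ is a maximum 2-matching of $H$ and the multigraph $F+uv$ has maximum degree at most $2$. Partners exist because $|F|<n$. Fix $u$ with a nonempty set $S$ of partners.

Let $v\in S$ have witness $F$. Choose two neighbours $w$ of $v$ with $vw\notin F$. By maximality, each such $w$ has two $F$-neighbours $w'$. Both lie in $S$, with witnesses $F+vw-ww'$. So $w$ has at least three neighbours in $S$.

In fact $|S|\ge4$. Otherwise $|S|=3$, and in every witness $F$ for any $v\in S$, the other two vertices $v',v''$ of $S$ form a 4-cycle with the two chosen neighbours of $v$. But in the witness $F+vw-wv'$ for $v'$, the component of $v''$ is a path, a contradiction.

Fix one witness for each $v\in S$. Let $W$ be the set of chosen neighbours, and put $X=S\cup W$, so that $|X|\le3|S|$. All degrees in $H[X]$ are at least $2$. Those of the vertices in $W$ are at least $3$ and sum to at least $2|S|$. Since $d-2\ge d/3$ for $d\ge3$,
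$$e(X)\ge|X|+|S|/3>1.01|X|+1.$$
Hence $|S|>\delta n/3$. The same applies to each partner of $u$, so there are at least $\frac12\cdot\frac34\cdot(\delta n/3)^2$ pairs of distinct partners. All of them have the required property. ∎

Call a packing *$\eta$-complete* if each of $F_1,\dots,F_r$, and also $F_0$ when $k$ is odd, has at least $(1-\eta)n$ edges.

**Lemma 9 (completion).** *Let $\eta>0$ be sufficiently small in terms of $k$. Let $G'$ have minimum degree at least $k$ and an $\eta$-complete packing $(F_i)$. Let $R$ be a uniformly random set, of a given size, of non-edges of $G'$ avoiding a vertex set $V_0$. Suppose that*
$$|V_0|\le\frac{\delta^2n}{400},\qquad e(G')+|R|\le\frac{\delta^2n^2}{400},\qquad|R|\ge\frac{200\,\eta^{2/3}n}{\delta^2}.$$
*Then, with probability at least $1-\exp(-\delta^2|R|/800)$, either $G'+R$ is not $\delta$-sparse, or it has a complete packing $(F_i^*)$ with $|F_0^*|\ge|F_0|-\eta^{2/3}n$.*

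*Proof.* Add the edges of $R$ one at a time, in random order.

While some $F_i$ with $i\ge1$ is not a Hamilton cycle, let $H$ be the current graph minus all $F_j$ with $j\notin\{0,i\}$. Its minimum degree is at least $k-2(r-1)\ge4$. Call the next edge a *success* if it is one of the pairs of Lemma 7. In that case, replace $F_i$ by the improvement and delete its edges from $F_0$. In total $F_0$ loses at most
$$r\sum_{1\le s\le\eta n}63\log(en/s)\le63r\eta\log(e^2/\eta)\,n$$
edges.

If $k$ is odd, next let $H$ be the current graph minus the $r$ Hamilton cycles. It has minimum degree at least $3$ and contains $F_0$. A success is now an edge that enlarges its maximum 2-matching, and Lemma 8 applies.

Altogether we need at most $(r+1)\eta n+63r\eta\log(e^2/\eta)n\le\eta^{2/3}n$ successes. Once we have finished, or sparsity has failed, count every step as a success.

At any earlier step, at least $\delta^2n^2/200$ of the pairs from Lemma 7 or 8 avoid $V_0$ and are not yet edges. So every step succeeds with conditional probability at least $\delta^2/100$. Chernoff's bound finishes the proof. ∎

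## 4. Proof of Theorem 1

We will use the following estimate twice.

**Lemma 10.** *Let $A\ge1$. Suppose that, whenever $s\le j\le3s$, a random multigraph on $[n]$ has an $s$-set spanning at least $j$ edges with probability at most $A^s(s/n)^{j-s}$. Then it is $\delta$-sparse, for $\delta=(2A)^{-100}$, with probability at least $1-6/(\delta n^2)$.*

*Proof.* Take $j=s+\lfloor s/100\rfloor+2$ and sum over $s\le\delta n$. The sum is at most
$$n^{-2}\sum_{s\ge1}s^2A^s\delta^{s/100-1}=\frac1{\delta n^2}\sum_{s\ge1}s^22^{-s}=\frac6{\delta n^2}.\qquad∎$$

**The model.** By passing to subsequences, we may assume that $m/n\to c>k/2$. Choose $\lambda_n$ so that $\mathrm{Po}_{\ge k}(\lambda_n)$ has mean $2m/n$. Then $\lambda_n\to\lambda>0$. Let $D,\varepsilon,\mathcal T$ be as in Section 2.

Take a uniformly random word in $[n]^{2m}$ in which every letter occurs at least $k$ times. Read its $m$ consecutive pairs as edges, and colour the first $\lfloor\varepsilon m\rfloor$ edges red. Conditioned on being simple, this is $G^{\ge k}_{n,m}$ with a uniformly random red set of that size.

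There are $(2m)!/\prod_vd_v!$ words with degrees $(d_v)$. So the degrees are independent $\mathrm{Po}_{\ge k}(\lambda_n)$ variables conditioned on having sum $2m$. By the local central limit theorem, this event has probability $\Omega(n^{-1/2})$.

Call $(d_v)$ *typical* if the number of vertices of each degree is within $n^{2/3}$ of its unconditioned mean, and $\sum_v2^{d_v}\le Mn$, where $M=\mathbb E2^D+1$. The degrees are typical with probability $1-O(n^{-3})$. This follows from Chernoff's bound for the first condition, and from Markov's inequality with the eighth central moment for the second.

Given typical degrees, the multigraph is a configuration model. The following standard facts hold uniformly.

- **(S)** It is simple with probability bounded away from zero [11].
- **(L)** For each fixed $\ell$, the coloured ball of radius $\ell$ about a uniformly random vertex converges in distribution to the first $\ell$ generations of $\mathcal T$ [10, Chapter 4].
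- **(C)** A function that changes by $O(1)$ when two entries of the word are swapped is within $\alpha n$ of its mean with probability $1-e^{-\Omega(n)}$, for each fixed $\alpha>0$. This is Azuma's inequality for permutations [13].

By (S), conditioning on simplicity multiplies failure probabilities by $O(1)$. So fix typical degrees. We establish three properties, each with probability $1-O(n^{-2})$.

**(i) The graph is $\delta$-sparse, for a constant $\delta$ independent of $\varepsilon$.** Any $2j$ given half-edges are paired among themselves with probability $\prod_{i=0}^{j-1}\frac{2j-1-2i}{2m-1-2i}\le(j/m)^j$. A vertex set $X$ has $\prod_{v\in X}2^{d_v}$ subsets of half-edges. As $m\ge2n$, the probability in Lemma 10 is at most
$$\frac{(Mn)^s}{s!}\Big(\frac jm\Big)^j\le(4eM)^s\Big(\frac sn\Big)^{j-s}.$$

**(ii) The non-red edges contain a packing of deficit at most $C\varepsilon^2n$.** Take $\ell$ from Lemma 5. Define $x_{uv}$ by (4) if the vertices within distance $\ell$ of $\{u,v\}$ induce a tree, and put $x_{uv}=0$ otherwise. We have $|x(v)-b|\le d_v$, and the degrees are uniformly integrable. So (L) and Lemma 5 give
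$$\mathbb E\sum_v|x(v)-b|\le(C\varepsilon^2+o(1))n.$$

For each fixed $j$, (L) also shows that the expected number of vertices on cycles of length at most $j$ is $o(n)$. Hence the maximum number of vertex-disjoint cycles has mean $o(n)$. By Lemma 6, the least deficit of a non-red packing has mean at most $C\varepsilon^2n$. It changes by at most $2$ under a swap, so (C) gives (ii).

**(iii) At least $a\varepsilon n$ red edges have both ends of degree $k+1$ and meet no other red edge.** The root of $\mathcal T$ meets such an edge with probability at least a constant times $\varepsilon$. Their number changes by $O(1)$ under a swap, because each vertex meets at most one of them. Apply (L) and (C).

**Completion.** Return to the simple coloured graph $G$. Let $V_0$ be the set of vertices with fewer than $k$ non-red edges, so that $|V_0|\le2\varepsilon m$. Let $R$ be the set of red edges avoiding $V_0$. Then $G'=G-R$ has minimum degree at least $k$, and (iii) implies $|R|\ge a\varepsilon n$.

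Condition on the coloured graph $G'$. This determines $V_0$, $|R|$ and whether (ii) holds. Every set of $|R|$ non-edges of $G'$ avoiding $V_0$ is a possible value of $R$, and all are equally likely.

If (ii) holds and $|R|\ge a\varepsilon n$, apply Lemma 9 with $\eta=C\varepsilon^2$. Its hypotheses hold for small fixed $\varepsilon$ and large $n$, because $\eta^{2/3}=O(\varepsilon^{4/3})$, while $a$ and $\delta$ do not depend on $\varepsilon$. Together with (i), this gives, with probability $1-O(n^{-2})$, a complete packing with
$$|F_0|\ge(\tfrac12-\eta-\eta^{2/3})n\ge(\tfrac12-\zeta)n.\qquad∎$$

## 5. Proof of Theorem 2

Let $B$ be a large integer, depending on $k$ and $\zeta$. Put $T=\lfloor n\log n\rfloor$, and write $d=t/n$.

For $d\ge1$ and $s\le j\le3s$, the probability that some $s$-set spans at least $j$ edges of $G_t$ is at most
$$\binom ns\binom{\binom s2}{j}\bigg(\frac{t}{\binom n2}\bigg)^j\le\Big(\frac{en}s\Big)^s\Big(\frac{eds}n\Big)^j\le(e^4d^3)^s\Big(\frac sn\Big)^{j-s}.$$
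By Lemma 10 and a union bound, w.h.p.
$$G_t\text{ is }\delta_t\text{-sparse for all }n\le t\le T,\qquad\text{where }\delta_t=(2e^4d^3)^{-100}. \tag{7}$$

### Times $t\le Bn$

Put $\delta=\delta_{Bn}$. A nonempty core has $n'\ge5$ vertices and $m'\ge2n'$ edges. So (7) forces $n'>\delta n$, and hence $t>\delta n$ and $m'/n'\le B/\delta$.

The core has vertex set $Z$ exactly when the following both hold:

- $Z$ induces minimum degree at least $k$;
- there is no nonempty $Z'\subseteq[n]\setminus Z$ all of whose vertices have at least $k$ neighbours in $Z\cup Z'$.

The second condition does not involve edges inside $Z$. So, given $Z$ and $m'$, the core is distributed as $G^{\ge k}_{n',m'}$. To apply Theorem 1, it remains to bound $m'/n'$ away from $k/2$.

Let $\delta n\le t\le Bn$, and work in $G(n,q)$ with $q=t/\binom n2\ge2\delta/n$. Condition on the vertex set $Z$ of the core, where $|Z|=n'>\delta n$. The core then has $j$ edges with probability $P_j\propto N_j(q/(1-q))^j$. Here $N_j$ counts the graphs on $Z$ with $j$ edges and minimum degree at least $k$.

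Put $\xi=\delta^3/(6k+6)$, and suppose that $kn'/2\le j\le kn'/2+2\xi n-1$. A graph counted by $N_j$ has at least $\delta^2n^2/3$ non-edges. In a graph counted by $N_{j+1}$, the degrees exceeding $k$ sum to at most $(k+1)\sum_v(d_v-k)\le4(k+1)\xi n$. So at most $2(k+1)\xi n$ of its edges have both ends of degree above $k$. Double counting gives
$$\frac{P_{j+1}}{P_j}\ge\frac{2\delta}n\cdot\frac{\delta^2n^2/3}{2(k+1)\xi n}=2.$$

Hence the event that $n'>\delta n$ and $m'\le kn'/2+\xi n$ has probability $e^{-\Omega(n)}$. The same holds in $G_t$, since $G(n,q)$ has exactly $t$ edges with probability at least $n^{-2}$.

Theorem 1, with $c_1=k/2+\xi$ and $c_2=B/\delta$, and a union bound now give the result for all $t\le Bn$.

### Times $Bn<t\le T$

First, w.h.p.
$$\text{the core of }G_t\text{ misses at most }ne^{-d/10}\text{ vertices, for all }Bn/2\le t\le T. \tag{8}$$
Indeed, put $s=\lceil ne^{-d/10}\rceil\ge n^{0.9}$, and find the core by repeatedly deleting a vertex of degree less than $k$. If at least $s$ vertices are deleted, the first $s$ of them meet at most $ks$ edges. The number of edges meeting a fixed $s$-set is hypergeometric, with mean at least $ds\ge2ks$. So the failure probability at time $t$ is at most $\binom nse^{-ds/8}\le e^{(1-d/40)s}\le e^{-s}$.

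Now fix $Bn<t\le T$, and put $t'=\lceil t/2\rceil$. Let $Z$ be the vertex set of the core of $G_{t'}$, and let $R$ be the set of edges of $G_t\setminus G_{t'}$ inside $Z$.

Condition on $G_{t'}$. Suppose that its core has a complete packing, and choose one with $|F_0|$ largest. Suppose also that $n-|Z|\le ne^{-d/20}$, as in (8). By Chernoff's bound, $|R|\ge n$ with probability $1-e^{-\Omega(n)}$.

Condition further on $G_t-R$, and let $G'$ be its core. Then $R$ is a uniformly random set, of known size, of non-edges of $G'$ inside $Z$. Moreover, the core of $G_t$ is $G'+R$. This is because deleting $R$ from that core affects only vertices of $Z$, and each of these retains at least $k$ edges from the core of $G_{t'}$.

Delete one edge from each Hamilton cycle of the chosen packing. The result is an $\eta$-complete packing of $G'$, with $\eta=4e^{-d/20}$. Apply Lemma 9 with $V_0=V(G')\setminus Z$ and $\delta=\delta_t$. Its hypotheses hold for large $B$ and $n$, because $\eta$ is exponentially small in $d$, while $\delta_t$ is only polynomially small, and $d\le\log n$.

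The failure probabilities $\exp(-\delta_t^2n/800)+e^{-\Omega(n)}$ sum to $o(1)$. So, by (7) and (8), w.h.p. the following holds for all $Bn<t\le T$: a complete packing of the core at time $\lceil t/2\rceil$ yields one at time $t$, with $|F_0|$ smaller by at most $3ne^{-d/30}$.

Starting from any such $t$, halve repeatedly until reaching a time $t_0\in(Bn/2,Bn]$. By the first case and (8), the core at time $t_0$ has a complete packing with $|F_0|\ge(\frac12-\zeta)(1-e^{-B/20})n$. Successive times in the chain differ by at least $n$, so the total loss is at most
$$3n\sum_{i\ge0}e^{-(B+i)/30}\le100\,ne^{-B/30}.$$
For large $B$, the core at time $t$ therefore has a complete packing with $|F_0|\ge(\frac12-2\zeta)n$.

### Times $t>T$

The average degree of $G_T$ is $(2+o(1))\log n$, so w.h.p. its minimum degree is at least $k$. It is then its own core, and its packing serves for all later times. As $\zeta$ was arbitrary, Theorem 2 follows. ∎

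## References

1. D. Aldous, Asymptotics in the random assignment problem, *Probab. Theory Related Fields* 93 (1992); The $\zeta(2)$ limit in the random assignment problem, *Random Structures Algorithms* 18 (2001).
2. M. Anastos, Packing Hamilton cycles in cores of random graphs, arXiv:2107.03527.
3. M. Anastos, On a $k$-matching algorithm and finding $k$-factors in random graphs with minimum degree $k+1$ in linear time, arXiv:2107.03523.
4. M. Anastos and A. Frieze, Hamilton cycles in random graphs with minimum degree at least 3: an improved analysis, *Random Structures Algorithms* 57 (2020).
5. B. Bollobás, C. Cooper, T. Fenner and A. Frieze, Edge disjoint Hamilton cycles in sparse random graphs of minimum degree at least $k$, *J. Graph Theory* 34 (2000).
6. C. Bordenave, M. Lelarge and J. Salez, Matchings on infinite graphs, arXiv:1102.0712.
7. C. Cooper and A. Frieze, Edge disjoint Hamilton cycles in random digraphs of constant minimum degree, arXiv:2604.11633.
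8. A. Frieze and B. Pittel, On a sparse random graph with minimum degree three: likely Pósa sets are large, *J. Comb.* 4 (2013).
9. S. Gutmann, J. H. B. Kemperman, J. A. Reeds and L. A. Shepp, Existence of probability measures with given marginals, *Ann. Probab.* 19 (1991).
10. R. van der Hofstad, *Random Graphs and Complex Networks*, Volume 2, Cambridge University Press, 2024.
11. S. Janson, The probability that a random multigraph is simple, *Combin. Probab. Comput.* 18 (2009).
12. M. Krivelevich, E. Lubetzky and B. Sudakov, Cores of random graphs are born Hamiltonian, *Proc. London Math. Soc.* 109 (2014).
13. C. McDiarmid, On the method of bounded differences, *Surveys in Combinatorics*, Cambridge University Press, 1989.
14. L. Pósa, Hamiltonian circuits in random graphs, *Discrete Math.* 14 (1976).
15. J. Salez, The cavity method for counting spanning subgraphs subject to local constraints, arXiv:1103.3281.
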